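\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title[Almost global existence for cubic NLS]{A short proof of almost global existence for cubic nonlinear Schr\"odinger equations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murphy and Pusateri proved that one-dimensional cubic Schr\"odinger equations without gauge invariance have solutions decaying at the linear rate until time $\exp(\frac{1}{c\eps^2})$, for all data of small size $\eps$ in a weighted Sobolev space. We give a short proof of their theorem. It rests on scaling and one integration by parts in time, and it uses no frequency decompositions, multiplier theorems, or Strichartz estimates.
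\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns small solutions of the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\begin{cases}
(i\partial_t+\tfrac12\partial_{xx})u=N(u):=\lambda_1\bar u^3+\lambda_2u^3+\lambda_3|u|^2\bar u+\lambda_4|u|^2u,\\
u(1)=u_1\in\Sigma,
\end{cases}
\end{equation}
posed on the real line. The $\lambda_j$ are arbitrary fixed complex numbers, and $\Sigma$ is the space with norm
\[
\|g\|_\Sigma:=\|g\|_{L^2}+\|\partial_xg\|_{L^2}+\|xg\|_{L^2}.
\]

When $N(u)=\pm|u|^2u$, small solutions are global, decay like $t^{-1/2}$, and scatter after a logarithmic correction of the phase. Several proofs of this are known \cite{DZ,HN98,IT,KP}. The vector field $J(t)=x+it\partial_x$ is well suited to that problem, because it acts on a gauge-invariant nonlinearity like a derivative.

On the other three monomials, $J$ produces an extra term of size $|x||u|^3$. Hayashi and Naumkin overcame this difficulty for particular nonlinearities and suitably restricted data, obtaining global solutions and their asymptotics; see for instance \cite{HN11,HN15}. Lifespan bounds for cubic nonlinearities containing derivatives are proved in \cite{SS,Su}. The general problem \eqref{nls}, with no condition on the data except smallness, was treated by Murphy and Pusateri \cite[Theorem~1.1]{MP}. Our purpose is to give an elementary proof of their result.

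\begin{theorem}[Almost global existence \cite{MP}]\label{thm:main}
There are constants $\eps_0,c,C>0$ with the following property. If $u_1\in\Sigma$ and $0<\eps:=\|u_1\|_\Sigma\le\eps_0$, then \eqref{nls} has a unique solution $u\in C([1,T_\eps];\Sigma)$, where $T_\eps=\exp(\frac1{c\eps^2})$, and
\begin{equation}\label{main-bound}
\sup_{t\in[1,T_\eps]}\bigl\{\|\wh u(t)\|_{L^\infty}+t^{\frac12}\|u(t)\|_{L^\infty}+t^{-\frac14}\|(x+it\partial_x)u(t)\|_{L^2}\bigr\}\le C\eps.
\end{equation}
\end{theorem}

\begin{remarks}\text{ }
\begin{itemize}
\item The constants are absolute if $\max_j|\lambda_j|\le1$. Multiplying $u$ by a positive number reduces any fixed choice of coefficients to this case.
\item In general \eqref{main-bound} fails on time scales with $\eps^2\log t\to\infty$. This follows from the norm growth established in \cite[Theorem~1.2]{MP} for $N(u)=i|u|^2u$, which we do not revisit.
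\end{itemize}
\end{remarks}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one, based on the space-time resonance method of Germain, Masmoudi, and Shatah \cite{GMS}. For each non-gauge-invariant monomial, it divides the three-dimensional frequency space into regions, integrates by parts in time or in one of two frequency variables, and bounds the resulting terms with the Coifman--Meyer theorem. Here all three monomials are handled by one linear estimate, Lemma~\ref{lem:key}, whose proof needs only the product rule and Cauchy--Schwarz. The closest precedent for that lemma is the work of Kawamoto, Masaki, and Miyazaki \cite{KMM}, which we discuss below.

\subsection{Strategy of the proof of Theorem~\ref{thm:main}}\label{sec:strategy}

Write $U(t)=e^{it\partial_{xx}/2}$, and let $f(t)=U(-t)u(t)$ be the profile of $u$. By a solution on an interval $I$ we mean a function $u\in C(I;\Sigma)$ satisfying
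\begin{equation}\label{duhamel}
f(t_2)-f(t_1)=-i\int_{t_1}^{t_2}U(-t)N(u(t))\,dt\quad\text{for all}\quad t_1,t_2\in I.
\end{equation}
The most basic local theory is enough for our purposes (cf.\ \cite{Caz}).

\begin{theorem}[Local well-posedness]\label{thm:lwp}
For each $u_1\in\Sigma$, problem \eqref{nls} has a unique maximal solution $u\in C([1,T_{\max});\Sigma)$. If $T_{\max}<\infty$, then $\|u(t)\|_{L^\infty}$ is unbounded on $[1,T_{\max})$.
\end{theorem}

\begin{proof}
By the product rule and the embedding $\Sigma\subset L^\infty$, the map $N:\Sigma\to\Sigma$ is Lipschitz on bounded sets and obeys $\|N(u)\|_\Sigma\lesssim\|u\|_{L^\infty}^2\|u\|_\Sigma$. As $U(t)$ is a strongly continuous group on $\Sigma$, Picard iteration gives a unique maximal solution, whose $\Sigma$-norm is unbounded if $T_{\max}<\infty$. By Gronwall's inequality, its $L^\infty$-norm is then unbounded as well.
\end{proof}

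We measure $\wh f$ in the same norm as \cite{MP}. For a function $h$ on $\R$ and $t\ge1$, put
\[
\|h\|_{Z(t)}:=\|h\|_{L^\infty}+t^{-\frac14}\|h'\|_{L^2},\qquad \|h\|_Z:=\|h\|_{Z(1)}.
\]
Thus $Z$ is the Zhidkov space $L^\infty\cap\dot H^1$, and $\|h\|_{Z(t)}$ is nonincreasing in $t$. The following standard lemma relates this norm to the quantities in \eqref{main-bound}.

\begin{lemma}\label{lem:decay}
If $t\geq1$, $u(t)\in\Sigma$, and $f(t)=U(-t)u(t)$, then
\begin{equation}\label{decay}
t^{\frac12}\|u(t)\|_{L^\infty}\lesssim\|\wh f(t)\|_{Z(t)}=\|\wh u(t)\|_{L^\infty}+t^{-\frac14}\|J(t)u(t)\|_{L^2}.
\end{equation}
Moreover, $\|\wh f(1)\|_{Z}\le2\|u(1)\|_\Sigma$.
\end{lemma}

The main estimate says that the profile changes by a cubic amount each time $t$ doubles.

\begin{proposition}\label{prop:step}
There is a constant $C_0>0$ such that the following holds. Let $1\le T<\tau\le2T$, and let $u$ be a solution on $[T,\tau]$ with
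\[
\sup_{t\in[T,\tau]}\|\wh f(t)\|_{Z(t)}\le\delta\le1.
\]
Then
\[
\|\wh f(\tau)-\wh f(T)\|_{Z(T)}\le C_0\delta^3.
\]
\end{proposition}

This statement is invariant under the scaling of the equation, so we may prove it with $T=1$, where there are no powers of $t$ to track. We write $u=e^{ix^2/2t}w$, as in the factorization technique of Hayashi and Naumkin \cite{HN98,HN11}. The hypothesis then says that $w$ is small in the algebra $Z$, and each monomial in $N(u)$ takes the form
\[
F=e^{ikx^2/2t}a,\qquad k\in\{\pm1,\pm3\},\qquad \|a\|_Z\lesssim\delta^3.
\]
The gauge-invariant term $k=1$ can be estimated directly. For the others we work in the dual space $\Sigma^*$, which is weak enough that every term with a derivative on $a$ is harmless. Up to such errors, the operators $i\partial_t+\frac12\partial_{xx}$ and $J^2-\partial_{xx}$ both act on $F$ as nonzero multiples of $x^2$. Hence applying the harmonic oscillator $x^2-\partial_{xx}$ to the Duhamel integral turns the integrand into a time derivative, plus harmless terms. The positivity of the oscillator then bounds the integral in $\Sigma$.

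Removing non-resonant terms by integrating by parts in time is a version of Shatah's normal form method \cite{Sh}. The use of a harmonic oscillator to do this for non-gauge-invariant NLS, with second derivatives handled by duality, is due to Kawamoto, Masaki, and Miyazaki \cite{KMM}. They prove scattering for short-range nonlinearities, of degree between $\frac72$ and $5$ in one dimension. Their argument uses the resolvent of a $k$-dependent operator that is an oscillator when $k\ge2$, and they exclude negative $k$. We use one fixed oscillator and match only the coefficient of $x^2$, so the sign of $k$ is irrelevant and no resolvent is needed. We also measure $a$ in $Z$ rather than $H^1$, which makes the rescaling possible at the critical cubic power.

The theorem follows by adding up the dyadic increments.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $c=256C_0$, and choose $\eps_0\le\frac14$ with $128C_0\eps_0^2\le1$. Let $u$ be the maximal solution and $I=[1,T_\eps]\cap[1,T_{\max})$. The function $t\mapsto\|\wh f(t)\|_{Z(t)}$ is continuous on $I$ (see \eqref{embed}), and by Lemma~\ref{lem:decay} it is at most $2\eps$ at $t=1$.

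Suppose that $t\in I$ and that $\|\wh f(s)\|_{Z(s)}\le4\eps$ for all $s\in[1,t]$. The powers of two cut $[1,t]$ into at most $1+2\log t$ intervals $[T,\tau]$ with $\tau\le2T$. We apply Proposition~\ref{prop:step} on each of them with $\delta=4\eps$. Since $\|\cdot\|_{Z(t)}\le\|\cdot\|_{Z(T)}$ for $T\le t$, we obtain
\[
\|\wh f(t)\|_{Z(t)}\le2\eps+64C_0\eps^3\bigl(1+\tfrac{2}{c\eps^2}\bigr)\le3\eps.
\]
By continuity, $\|\wh f(t)\|_{Z(t)}\le3\eps$ throughout $I$. Now \eqref{decay} gives the bound \eqref{main-bound} on $I$. In particular $\|u(t)\|_{L^\infty}$ is bounded on $I$, so Theorem~\ref{thm:lwp} yields $T_{\max}>T_\eps$, as well as uniqueness.
\end{proof}

Section~\ref{sec:basic} contains the linear estimates, including Lemma~\ref{lem:decay} and the key Lemma~\ref{lem:key}. Proposition~\ref{prop:step} is deduced from them in Section~\ref{sec:step}.

\section{Notation and useful lemmas}\label{sec:basic}

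Constants implicit in $\lesssim$ and $\sim$ depend at most on an upper bound for the $|\lambda_j|$. We use the unitary Fourier transform $\F g(\xi)=\wh g(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}g(x)\,dx$, which is an isometry of $\Sigma$. By Cauchy--Schwarz and the Sobolev inequality,
\begin{equation}\label{embed}
\|g\|_{L^1}\le\sqrt2\,\|g\|_\Sigma,\qquad \|g\|_{L^\infty}\le\|g\|_\Sigma,\qquad \|\wh g\|_{L^\infty}\le\|g\|_\Sigma,\qquad\|\wh g\|_Z\le2\|g\|_\Sigma.
\end{equation}
We identify the dual $\Sigma^*$ with a space of tempered distributions through the $L^2$ pairing, so that
\[
\|F\|_{\Sigma^*}=\sup\{|\langle F,g\rangle|:\|g\|_\Sigma\le1\}.
\]
Finally, we abbreviate
\[
L=i\partial_t+\tfrac12\partial_{xx},\qquad H=x^2-\partial_{xx},\qquad M=M(t)=e^{ix^2/2t}.
\]

\subsection{Linear theory}\label{sec:linear}

The formula $U(t)=\F^{-1}e^{-it\xi^2/2}\F$ gives $xU(-t)=U(-t)J(t)$, and also
\begin{equation}\label{commute}
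HU(-t)F=U(-t)(J^2-\partial_{xx})F,\qquad i\partial_t[U(-t)F]=U(-t)LF.
\end{equation}
Expanding the square in the kernel $(2\pi it)^{-1/2}e^{i(x-y)^2/2t}$ of $U(t)$, we find
\begin{equation}\label{factor}
[\bar MU(t)g](x)=(it)^{-\frac12}\,\wh{Mg}(\tfrac xt).
\end{equation}

Next let $k$ be an integer. From
\[
\partial_xM^k=M^k\bigl(\partial_x+\tfrac{ikx}t\bigr),\qquad
JM^k=M^k\bigl((1-k)x+it\partial_x\bigr),\qquad
i\partial_tM^k=M^k\bigl(i\partial_t+\tfrac{kx^2}{2t^2}\bigr),
\]
we obtain the two identities on which the proof rests. For $a=a(t,x)$,
\begin{align}
M^{-k}L(M^ka)&=\tfrac{k(1-k)}{2t^2}\,x^2a+\tfrac{ik}{2t}(a+2xa_x)+\tfrac12a_{xx}+ia_t,\label{id-L}\\
M^{-k}(J^2-\partial_{xx})(M^ka)&=\bigl[(1-k)^2+\tfrac{k^2}{t^2}\bigr]x^2a+i\bigl[(1-k)t-\tfrac kt\bigr](a+2xa_x)-(1+t^2)a_{xx}.\label{id-H}
\end{align}

\subsection{Proof of Lemma~\ref{lem:decay}}

Let $g\in\Sigma$ and $t\ge1$. The derivatives of $\wh{Mg}$ and $\wh g$ both have $L^2$-norm equal to $\|xg\|_{L^2}$. Furthermore, by Cauchy--Schwarz and the substitution $x=t^{1/2}y$,
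\[
\|\wh{Mg}-\wh g\|_{L^\infty}\le\|(M-1)g\|_{L^1}\le t^{-\frac14}\bigl\|y^{-1}(e^{iy^2/2}-1)\bigr\|_{L^2_y}\|xg\|_{L^2}\lesssim t^{-\frac14}\|xg\|_{L^2}.
\]
Therefore
\begin{equation}\label{equiv0}
\|\wh{Mg}\|_{Z(t)}\sim\|\wh g\|_{Z(t)}.
\end{equation}
Taking $g=f(t)$ and using \eqref{factor} proves the inequality in \eqref{decay}. The equality holds because $|\wh f|=|\wh u|$ and $xf=U(-t)Ju$. At $t=1$, this equality and \eqref{embed} give $\|\wh f(1)\|_Z\le2\|u(1)\|_\Sigma$. \qed

\medskip
For later use, note that \eqref{factor} and \eqref{equiv0} also imply
\begin{equation}\label{equiv}
\|\bar MU(t)g\|_Z\sim\|\wh g\|_Z\quad\text{for all}\quad g\in\Sigma,\quad 1\le t\le2.
\end{equation}

\subsection{Useful estimates}\label{sec:useful}

\begin{lemma}[Elementary estimates]\label{lem:elem}
For $a,b\in Z$, $F\in\Sigma^*$, and $g\in\Sigma$,
\begin{gather}
\|ab\|_Z\le\|a\|_Z\|b\|_Z,\qquad\|aF\|_{\Sigma^*}\le\|a\|_Z\|F\|_{\Sigma^*},\label{product}\\
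\|a\|_{\Sigma^*}+\|xa_x\|_{\Sigma^*}+\|a_{xx}\|_{\Sigma^*}\lesssim\|a\|_Z,\label{errors}\\
\|g\|_\Sigma\lesssim\|Hg\|_{\Sigma^*}.\label{coercive}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{product} is the product rule. Likewise,
\[
\|\bar ag\|_\Sigma\le\|a\|_{L^\infty}\|g\|_\Sigma+\|a_x\|_{L^2}\|g\|_{L^\infty}\le\|a\|_Z\|g\|_\Sigma.
\]
So $\langle aF,g\rangle:=\langle F,\bar ag\rangle$ defines $aF\in\Sigma^*$, and the second bound holds. For \eqref{errors}, we have
\[
|\langle a,g\rangle|+|\langle xa_x,g\rangle|+|\langle a_{xx},g\rangle|\le\|a\|_{L^\infty}\|g\|_{L^1}+\|a_x\|_{L^2}\bigl(\|xg\|_{L^2}+\|g_x\|_{L^2}\bigr).
\]
Finally, $\|g\|_{L^2}^2=-2\operatorname{Re}\langle xg,g_x\rangle\le\|xg\|_{L^2}^2+\|g_x\|_{L^2}^2$, and hence
\[
\|g\|_\Sigma^2\lesssim\|xg\|_{L^2}^2+\|g_x\|_{L^2}^2=\langle Hg,g\rangle\le\|Hg\|_{\Sigma^*}\|g\|_\Sigma.\qedhere
\]
\end{proof}

Since $\partial_x(e^{isx^2}g)=e^{isx^2}(g_x+2isxg)$, the multipliers $e^{isx^2}$ form a strongly continuous group on $\Sigma$. Conjugating by $\F$, so do the operators $U(s)$. As $\Sigma$ is reflexive, both groups are also strongly continuous on $\Sigma^*$. In particular,
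\begin{equation}\label{bounded}
\|U(-t)F\|_{\Sigma^*}+\|M^kF\|_{\Sigma^*}\lesssim\|F\|_{\Sigma^*}\quad\text{for}\quad1\le t\le2,\quad|k|\le3.
\end{equation}

All time derivatives below are taken in the class
\[
\mathcal C_\tau:=C([1,\tau];\Sigma)\cap C^1([1,\tau];\Sigma^*).
\]
The generators of the two groups map $\Sigma$ boundedly into $\Sigma^*$, and multiplication is continuous on $\Sigma\times\Sigma\to\Sigma$ and $\Sigma\times\Sigma^*\to\Sigma^*$. Taking difference quotients, we see that $\mathcal C_\tau$ is closed under products, complex conjugation, and application of $M(t)^k$ and $U(\pm t)$, with derivatives given by the product rule. Thus \eqref{commute}, \eqref{id-L}, and \eqref{id-H} hold in $C([1,\tau];\Sigma^*)$ whenever $F,a\in\mathcal C_\tau$. By \eqref{duhamel}, every solution on $[1,\tau]$ lies in $\mathcal C_\tau$ and satisfies $Lu=N(u)$.

\begin{lemma}[Non-resonant estimate]\label{lem:key}
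Let $k\in\{-3,-1,3\}$, $1<\tau\le2$, and $a\in\mathcal C_\tau$. Then
\begin{equation}\label{key}
\Bigl\|\int_1^\tau U(-t)[M(t)^ka(t)]\,dt\Bigr\|_\Sigma\lesssim\sup_{t\in[1,\tau]}\bigl\{\|a(t)\|_Z+\|a_t(t)\|_{\Sigma^*}\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F=M^ka$, let $g\in\Sigma$ be the integral in \eqref{key}, and let $K$ be the supremum. Since $k\ne0,1$, we may divide the coefficient of $x^2a$ in \eqref{id-H} by the one in \eqref{id-L}. The quotient is
\[
m(t)=\frac{2[(1-k)^2t^2+k^2]}{k(1-k)},
\]
and $|m|+|m'|\lesssim1$ on $[1,2]$. The terms containing $x^2a$ cancel in
\[
R:=(J^2-\partial_{xx})F-m(t)LF.
\]
Thus $M^{-k}R$ is a linear combination of $a$, $xa_x$, $a_{xx}$, and $a_t$, whose coefficients are bounded functions of $t$ alone. By \eqref{errors} and \eqref{bounded},
\begin{equation}\label{FR}
\|F(t)\|_{\Sigma^*}+\|R(t)\|_{\Sigma^*}\lesssim K\quad\text{for}\quad1\le t\le\tau.
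\end{equation}

We apply the bounded operator $H:\Sigma\to\Sigma^*$ to $g$, use \eqref{commute}, and integrate by parts:
\begin{align*}
Hg&=\int_1^\tau\bigl\{im(t)\,\partial_t[U(-t)F(t)]+U(-t)R(t)\bigr\}\,dt\\
&=\Bigl[im(t)U(-t)F(t)\Bigr]_{t=1}^\tau+\int_1^\tau U(-t)\bigl[R(t)-im'(t)F(t)\bigr]\,dt.
\end{align*}
Now \eqref{bounded} and \eqref{FR} give $\|Hg\|_{\Sigma^*}\lesssim K$, and \eqref{coercive} gives $\|g\|_\Sigma\lesssim K$.
\end{proof}

\section{Proof of Proposition~\ref{prop:step}}\label{sec:step}

The function $T^{1/2}u(Tt,T^{1/2}x)$ is a solution on $[1,\tau/T]$, and the Fourier transform of its profile is $\wh f(Tt,T^{-1/2}\xi)$. Since
\[
\|h(T^{-\frac12}\,\cdot)\|_{Z(t)}=\|h\|_{Z(Tt)},
\]
both the hypothesis and the conclusion are preserved. We may therefore assume that $T=1$ and $1<\tau\le2$. The rescaled solution may be large in $\Sigma$, but its $\Sigma$-norm does not enter the estimates below.

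Let $w=\bar Mu\in\mathcal C_\tau$. By \eqref{equiv} and the hypothesis,
\begin{equation}\label{w}
\|w(t)\|_Z\sim\|\wh f(t)\|_Z\lesssim\delta\quad\text{for}\quad1\le t\le\tau.
\end{equation}
We label the monomials in $N$ as
\[
N_{-3}(z)=\lambda_1\bar z^3,\qquad N_3(z)=\lambda_2z^3,\qquad N_{-1}(z)=\lambda_3|z|^2\bar z,\qquad N_1(z)=\lambda_4|z|^2z,
\]
so that $N_k(u)=M^kN_k(w)$. Each $N_k(w)$ belongs to $\mathcal C_\tau$, and \eqref{product} and \eqref{w} give
\begin{equation}\label{Nw}
\|N_k(w(t))\|_Z\lesssim\delta^3\quad\text{for}\quad1\le t\le\tau.
\end{equation}
By \eqref{duhamel}, $i[f(\tau)-f(1)]$ is the sum of the four integrals
\begin{align}
g_1&=\int_1^\tau U(-t)[MN_1(w)]\,dt,\label{resonant}\\
g_k&=\int_1^\tau U(-t)[M^kN_k(w)]\,dt,\qquad k\in\{-3,-1,3\}.\label{nonresonant}
\end{align}
It remains to show that $\|\wh{g_k}\|_Z\lesssim\delta^3$ for each of them.

\subsection{Estimation of \texorpdfstring{\eqref{resonant}}{the gauge-invariant term}}

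We apply \eqref{equiv} with $g=U(-t)[MN_1(w)]$ and then use \eqref{Nw}:
\[
\|\wh{g_1}\|_Z\le\int_1^\tau\bigl\|\F U(-t)[MN_1(w)]\bigr\|_Z\,dt\lesssim\int_1^\tau\|N_1(w(t))\|_Z\,dt\lesssim\delta^3.
\]

\subsection{Estimation of \texorpdfstring{\eqref{nonresonant}}{the remaining terms}}

To use Lemma~\ref{lem:key}, we need to bound $\partial_tN_k(w)$. When $k=1$, the $x^2$ term in \eqref{id-L} vanishes, so the equation $L(Mw)=N(u)$ reads
\[
iw_t=-\tfrac12w_{xx}-\tfrac i{2t}(w+2xw_x)+\sum_{j\in\{\pm1,\pm3\}}M^{j-1}N_j(w).
\]
By \eqref{errors}, \eqref{bounded}, \eqref{w}, and \eqref{Nw}, it follows that $\|w_t\|_{\Sigma^*}\lesssim\delta+\delta^3\lesssim\delta$. The product rule and \eqref{product} then give
\[
\|\partial_tN_k(w)\|_{\Sigma^*}\lesssim\|w\|_Z^2\|w_t\|_{\Sigma^*}\lesssim\delta^3\quad\text{for}\quad1\le t\le\tau.
\]
Together with \eqref{Nw}, this bounds the right-hand side of \eqref{key} for $a=N_k(w)$. We conclude from \eqref{embed} and Lemma~\ref{lem:key} that
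\[
\|\wh{g_k}\|_Z\le2\|g_k\|_\Sigma\lesssim\delta^3\quad\text{for}\quad k\in\{-3,-1,3\}.
\]
Proposition~\ref{prop:step} follows, and with it Theorem~\ref{thm:main}. \qed

\end{document}
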